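\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,xspace,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\inv}{^{-1}}
\newcommand{\QZ}{\mathrm{QZ}}
\newcommand{\QC}{\mathrm{QC}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\newcommand{\lnorm}{\mathcal{LN}}
\newcommand{\lcent}{\mathcal{LC}}
\newcommand{\ldlat}{\mathcal{LD}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mfX}{\mathfrak{X}}

\begin{document}

\title{Boolean algebras of locally normal subgroups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a totally disconnected locally compact group with trivial quasi-centre. Caprace, Reid and Willis proved that the direct factors of compact open subgroups of $G$ form a Boolean algebra modulo commensurability. If no non-trivial locally normal subgroup is abelian, they showed that it is a subalgebra of a second Boolean algebra, formed by centralisers. We give a short, self-contained proof of this theorem and of its refinements for Hecke pairs. The theory of C-stable subgroups and the structure theory of groups with finite conjugacy classes are replaced by two elementary computations of centralisers.
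\end{abstract}

\tableofcontents

\section{Introduction}

This article gives a direct construction of the two Boolean algebras on which Caprace--Reid--Willis \cite{CRW} base their local theory of totally disconnected locally compact (\tdlc) groups. As in their work, the arguments apply to any group with a commensurated subgroup, and topology is needed only to translate the outcome.

\subsection{Background}

J.~Wilson \cite{Wil71,Wil00} analysed just infinite groups by means of a Boolean algebra of classes of subnormal subgroups. Hardy \cite{Hardy} treated branch groups in the same spirit, and Garrido \cite{Gar} recast the construction in terms of subgroups with finitely many conjugates. A version for \tdlc groups was announced in \cite{CRW0}, established in \cite{CRW} and applied to simple groups in \cite{CRW2}. It is also the subject of the expository chapters \cite{Wil18,HS}. We have not had access to those two chapters, and the comparisons below are with \cite{CRW} and \cite{Gar}.

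\subsection{Direct factors and centralisers}

Let $G$ be a \tdlc group. A closed subgroup is \textbf{locally normal} if it has open normaliser; see \S\ref{sec:defs} for arbitrary subgroups. The commensurability classes of compact locally normal subgroups form the \textbf{structure lattice} $\lnorm(G)$. The \textbf{local decomposition lattice} $\ldlat(G)$ is the set of classes of direct factors of compact open subgroups. The \textbf{centraliser lattice} $\lcent(G)$ is the set of classes of the groups $\CC_V(K)$, with $V$ compact open and $K$ closed and normal in $V$. Both sets carry the order induced by inclusion. The elements of $G$ with open centraliser form the \textbf{quasi-centre} $\QZ(G)$ of Burger--Mozes \cite{BM}.

The main theorem is the following.

\begin{thmintro}[{Caprace--Reid--Willis \cite[Theorem~1]{CRW}}]\label{main}
Let $G$ be a \tdlc group with $\QZ(G)=1$.
\begin{enumerate}[(i)]
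\item \emph{(See Theorem~\ref{thm:ld})} The poset $\ldlat(G)$ is a Boolean algebra.
\item \emph{(See Theorem~\ref{thm:lc})} If every compact abelian locally normal subgroup of $G$ is trivial, then $\lcent(G)$ is a Boolean algebra containing $\ldlat(G)$ as a subalgebra.
\end{enumerate}
\end{thmintro}

The proof is complete at the end of Section~\ref{sec:ld}. Section~\ref{sec:qc} supplies the remaining assertions of the versions for Hecke pairs, \cite[Theorems~4.5 and~5.2]{CRW}. Section~\ref{sec:further}, on which nothing else depends, records brief proofs of the accompanying results on radicals, universal actions and rigidity of the topology.

\subsection{Comparison with earlier proofs}

The obstacle in Theorem~\ref{main} is that a centraliser might grow when a subgroup is replaced by one of finite index. In \cite[\S3]{CRW} it is overcome by a theory of quasi-centralisers and C-stable subgroups, which starts from a lemma of Barnea--Ershov--Weigel \cite{BEW} and is used in both parts of the theorem. Verifying C-stability in part (ii) then requires Baer's results \cite{Baer} on groups with finite conjugacy classes, an analysis of finite minimal normal subgroups, and the Three Subgroups Lemma. For branch groups, \cite[Proposition~2.2]{Gar} overcomes the same obstacle by taking normal closures, which are controlled by Fitting's theorem and Dietzmann's lemma.

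None of these tools is used here. For part (ii), it suffices to compare $K$ with $K\cap W$ when $K$ and $W$ are normal in one and the same group. All subgroups in sight are then normal, and the comparison takes three lines (Lemma~\ref{lem:key}). This special case already identifies the class of the centraliser of $K$ as the largest class disjoint from that of $K$. Independence of the representative thus becomes a consequence of the construction, and is no longer a prerequisite for it. Residual finiteness, assumed in \cite[Theorem~5.2]{CRW}, is not needed at this stage. For part (i), a single factorisation of a centraliser gives the meets, the joins and the distributive law.

Several ingredients are borrowed. Lemma~\ref{lem:glivenko} is the classical theorem of Glivenko \cite{Gli} and Frink \cite{Fri}, whose relevance is pointed out in \cite[\S3.1]{CRW}. Lemma~\ref{lem:finite} is a variant of \cite[Lemma~3.2]{CRW}, and the factorisation of centralisers in a direct product also underlies \cite[Lemma~4.2]{CRW}. Lemma~\ref{lem:key} is the easiest case of the invariance of centralisers found in \cite[Lemma~4.3]{Wil00}, \cite[Proposition~2.2]{Gar} and \cite[\S4]{CRW0}. The passage to a normal core in Theorem~\ref{thm:lc} occurs in \cite[Lemma~2.3]{Gar}. Everything we use from these sources is proved below.

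\section{Locally normal subgroups}

\subsection{Definitions and the structure lattice}\label{sec:defs}

We keep the terminology of \cite{CRW} and write $[x,y]=xyx\inv y\inv$. A \textbf{Hecke pair} $(G,U)$ consists of a group $G$ and a subgroup $U$ commensurate with all its conjugates. The pair is \textbf{\tdlc} if $G$ is a \tdlc group and $U$ is compact and open; such a $U$ exists by van Dantzig's theorem.

A subgroup $K\le G$ is \textbf{locally normal} if $|U:\N_U(K)|$ is finite, and \textbf{bounded} if $|K:K\cap U|$ is finite. If $K$ and $L$ are locally normal, then so are $K\cap L$, $\langle K,L\rangle$ and $\CC_K(L)$. The \textbf{quasi-centre} $\QZ(K)$ consists of the elements of $K$ centralising a finite index subgroup of $K\cap U$. For a \tdlc pair, $\QZ(G)$ and the closed locally normal subgroups are those of the introduction, because a closed subgroup of $U$ is open exactly when it has finite index.

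Write $[K]\le[L]$ if $L$ contains a finite index subgroup of $K\cap U$, and let $[K]$ denote the equivalence class of $K$ for this preorder. The classes of locally normal subgroups form a poset $\lnorm(G,U)$, with least element $0=[1]$ and greatest element $\infty=[U]$. All these notions depend only on the commensurability class of $U$.

Any two elements of $\lnorm(G,U)$ have locally normal representatives $K,L\le U$ that normalise each other: intersect with a finite index subgroup of $U$ normalising both. For any such representatives,
\[ [K]\wedge[L]=[K\cap L] \qquad\text{and}\qquad [K]\vee[L]=[KL]. \]
Indeed, if $M\le KL$ contains finite index subgroups of $K$ and of $L$, then $|KL:ML|$ and $|ML:M|$ are finite. Thus $\lnorm(G,U)$ is a lattice. For a \tdlc pair, $\lnorm(G)$ is the sublattice of classes having a compact locally normal representative.

\begin{lem}\label{lem:finite}
Let $(G,U)$ be a Hecke pair with $\QZ(G)=1$. If $K$ is locally normal and $K\cap U$ is finite, then $K=1$.
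\end{lem}

\begin{proof}
Let $x\in K$ and $W=\N_U(K)\cap x\inv Ux$, a finite index subgroup of $U$. For $w\in W$, the commutator $[x,w]$ lies in the finite set $K\cap U$. So $x$ has finitely many $W$-conjugates, and $x\in\QZ(G)$.
\end{proof}

\subsection{Pseudocomplements}

Two elements of a bounded lattice $\mcL$ are \textbf{disjoint} if their meet is $0$. A \textbf{pseudocomplement} of $\alpha$ is an element $\alpha^\bot$, necessarily unique, such that
\[ \alpha\wedge\beta=0 \iff \beta\le\alpha^\bot \qquad\text{for all }\beta\in\mcL. \]

\begin{lem}[Glivenko, Frink]\label{lem:glivenko}
Suppose that every element of $\mcL$ has a pseudocomplement. Then the poset $\mcL^\bot=\{\alpha^\bot\mid\alpha\in\mcL\}$ is a Boolean algebra, with meet $\wedge$, complementation $\bot$ and join $\alpha\vee_c\beta=(\alpha^\bot\wedge\beta^\bot)^\bot$. The map $\alpha\mapsto\alpha^{\bot\bot}$ is an idempotent lattice homomorphism of $\mcL$ onto $\mcL^\bot$.
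\end{lem}

\begin{proof}
The conditions $\beta\le\alpha^\bot$ and $\alpha\le\beta^\bot$ are equivalent. Hence $\alpha\le\alpha^{\bot\bot}$, the map $\bot$ reverses order, and
\[ \alpha^{\bot\bot\bot}=\alpha^\bot, \qquad (\alpha\vee\beta)^\bot=\alpha^\bot\wedge\beta^\bot. \]
So $\mcL^\bot$ is closed under meets and has $\bot$ as an order-reversing involution. It is therefore a complemented lattice with join $\vee_c$, and $\alpha\mapsto\alpha^{\bot\bot}$ is a retraction onto it that carries $\vee$ to $\vee_c$.

Two elements of $\mcL^\bot$ that are disjoint from the same $\delta\in\mcL$ have the same pseudocomplement, and so are equal. Replacing a term of a meet by its double pseudocomplement does not affect whether the meet is $0$. Thus each of $(\alpha\wedge\beta)^{\bot\bot}$ and $\alpha^{\bot\bot}\wedge\beta^{\bot\bot}$ is disjoint from $\delta$ exactly when $\delta\wedge\alpha\wedge\beta=0$, and the retraction preserves meets. Likewise, for $\alpha,\beta,\gamma\in\mcL^\bot$, each of $\alpha\wedge(\beta\vee_c\gamma)$ and $(\alpha\wedge\beta)\vee_c(\alpha\wedge\gamma)$ is disjoint from $\delta$ exactly when $\delta\wedge\alpha\wedge\beta=\delta\wedge\alpha\wedge\gamma=0$. This is the distributive law.
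\end{proof}

\section{The centraliser lattice}\label{sec:lc}

Call a group $U$ \textbf{semisimple} if the pair $(U,U)$ has trivial quasi-centre and no non-trivial abelian locally normal subgroup. By Lemma~\ref{lem:finite}, its finite locally normal subgroups are then trivial as well.

\begin{lem}\label{lem:key}
Let $U$ be semisimple and let $V\le U$ have finite index. If $K$ and $W$ are normal subgroups of $V$ and $|V:W|$ is finite, then $\CC_V(K\cap W)=\CC_V(K)$.
\end{lem}

\begin{proof}
The group $C=\CC_V(K\cap W)$ is normal in $V$ and contains $\CC_V(K)$. The normal subgroup $C\cap K\cap W$ is abelian, hence trivial. So $C\cap K$ is finite, hence trivial. Therefore $[C,K]\le C\cap K=1$.
\end{proof}

\begin{thm}\label{thm:lc}
Let $(G,U)$ be a Hecke pair with $U$ semisimple. For every locally normal $K\le U$, the class $[\CC_U(K)]$ is the pseudocomplement of $[K]$ in $\lnorm(G,U)$. Consequently $\lcent(G,U):=\lnorm(G,U)^\bot$ is a Boolean algebra, and $\alpha\mapsto\alpha^{\bot\bot}$ is an idempotent lattice homomorphism of $\lnorm(G,U)$ onto it.
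\end{thm}

\begin{proof}
The group $K\cap\CC_U(K)$ is abelian, hence trivial, so every class below $[\CC_U(K)]$ is disjoint from $[K]$.

Conversely, let $L\le U$ be locally normal with $[K]\wedge[L]=0$. Then $K\cap L$ is finite, hence trivial. Put $V=\N_U(K)$ and let $W$ be the normal core of $\N_V(L)$ in $V$. The normal subgroups $K\cap W$ and $L\cap W$ of $W$ intersect trivially, so they commute. By Lemma~\ref{lem:key},
\[ L\cap W\le\CC_V(K\cap W)=\CC_V(K), \]
and hence $[L]\le[\CC_U(K)]$. The other assertions follow from Lemma~\ref{lem:glivenko}.
\end{proof}

\section{Direct decompositions}\label{sec:ld}

\subsection{Local decomposition lattices}

\begin{defn}
Let $(G,U)$ be a Hecke pair, let $H$ be bounded and locally normal with $\QZ(H)=1$, and put $\alpha=[H]$. Let $\ldlat(G,U;\alpha)$ be the set of classes of those locally normal subgroups of $G$ that are direct factors of finite index subgroups of $H$. A \textbf{splitting} of $H$ is a pair $(K,K')$ of commuting subgroups of $H$ such that $|H:KK'|$ is finite.
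\end{defn}

The set $\ldlat(G,U;\alpha)$ depends only on $\alpha$, since the two factors of a direct product can be intersected with any locally normal subgroup of finite index in $H$. Replacing $U$ by the commensurate group $H\N_U(H)$, we assume $H\le U$.

Every splitting satisfies $K\cap K'\le\QZ(H)=1$, so $KK'=K\times K'$. If $K$ is locally normal, we may enlarge $K'$ to the locally normal group $\CC_H(K)$. Thus $\ldlat(G,U;\alpha)$ consists of the classes of terms of splittings in which both terms are locally normal.

\begin{lem}\label{lem:split}
Let $(K,K')$ be a splitting of $H$ and let $X\le K'$ have finite index. Then $\CC_H(X)\cap KK'=K$. In particular $[\CC_H(X)]=[K]$.
\end{lem}

\begin{proof}
We have $\CC_{KK'}(X)=K\CC_{K'}(X)$. The group $\CC_{K'}(X)$ centralises $KX$, which has finite index in $H$, so it lies in $\QZ(H)=1$.
\end{proof}

\begin{thm}\label{thm:ld}
The set $\ldlat(G,U;\alpha)$ is a sublattice of $\lnorm(G,U)$. It is a Boolean algebra with greatest element $\alpha$, in which the terms of a locally normal splitting have complementary classes. If $(G,U)$ is \tdlc and $\alpha$ has a closed representative, then it is a sublattice of $\lnorm(G)$.
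\end{thm}

\begin{proof}
Let $(K,K')$ and $(L,L')$ be splittings with locally normal terms, whose classes are $\beta,\beta'$ and $\gamma,\gamma'$ respectively. Put $P=K\times K'$ and $X=L'\cap P$. Commutation in $P$ is tested coordinatewise, so
\[ \CC_P(X)=\CC_K(X)\times\CC_{K'}(X). \]
By Lemma~\ref{lem:split} we have $[\CC_H(X)]=\gamma$. Taking classes therefore gives
\begin{equation}\label{eq:split}
\gamma=(\beta\wedge\gamma)\vee(\beta'\wedge\gamma).
\end{equation}

The groups $\CC_K(X)$, $\CC_{K'}(X)$ and $X$ commute pairwise. Their product contains $(L\cap P)(L'\cap P)$, so it has finite index in $H$. Hence $(\CC_K(X),\,\CC_{K'}(X)X)$ is a splitting with locally normal terms, whose classes are $\beta\wedge\gamma$ and $(\beta'\wedge\gamma)\vee\gamma'$. The latter equals $\beta'\vee\gamma'$, because $\beta'=(\beta'\wedge\gamma)\vee(\beta'\wedge\gamma')$ by \eqref{eq:split} with the roles of the splittings exchanged. As the splittings were arbitrary, $\ldlat(G,U;\alpha)$ is closed under meets and joins. It contains $0$ and $\alpha$.

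We have $\beta\wedge\beta'=0$, while \eqref{eq:split} shows that $\beta\wedge\gamma=0$ forces $\gamma\le\beta'$. So within this sublattice, $\beta'$ is the pseudocomplement of $\beta$, and by symmetry $\beta$ is that of $\beta'$. Every element thus has a pseudocomplement and is one, and the sublattice is Boolean by Lemma~\ref{lem:glivenko}.

Finally, let $(G,U)$ be \tdlc and let $F$ be a closed representative of $\alpha$. By Lemma~\ref{lem:split}, the compact group $E=F\cap\CC_U(K')$ has class $\beta$. Finitely many cosets of $E$ cover $K$, and hence cover $\overline K$. So $\overline K$ is a compact locally normal representative of $\beta$.
\end{proof}

\subsection{The case of \tdlc groups}\label{sec:tdlc}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a compact open subgroup $U$. Then $\QZ(U)=1$.

(i) If $K\times K'$ is a compact open subgroup, then $(K\cap U,K'\cap U)$ is a splitting of $U$ with locally normal terms. Conversely, let $(K,K')$ be a splitting of $U$. Then so is $(\overline K,\overline{K'})$, and $\overline K\times\overline{K'}$ is compact and of finite index in $U$, hence open. Since $K\le\overline K\le\CC_U(K')$, Lemma~\ref{lem:split} gives $[\overline K]=[K]$. Thus $\ldlat(G)=\ldlat(G,U;\infty)$, and Theorem~\ref{thm:ld} applies.

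(ii) Taking closures preserves commutativity and local normality, so every compact open subgroup $V$ is semisimple. If $K\unlhd V$, then $[\CC_V(K)]=[K]^\bot$ by Theorem~\ref{thm:lc}. Conversely, for locally normal $K\le U$ we have $\CC_U(K)=\CC_V(\overline K)$, where $V=\N_U(\overline K)$ is compact and open. Hence
\begin{equation}\label{eq:tdlc}
\lcent(G)=\lcent(G,U)=\{\alpha^\bot\mid\alpha\in\lnorm(G)\}\subseteq\lnorm(G),
\end{equation}
and this is a Boolean algebra by Theorem~\ref{thm:lc}. For a splitting $(K,K')$ of $U$ with locally normal terms, Lemma~\ref{lem:split} gives $[K]=[K']^\bot$ and $[K']=[K]^\bot$. So $\ldlat(G)$ lies in $\lcent(G)$ and is closed under $\bot$. Being closed under meets, it is a subalgebra.
\end{proof}

\section{Quasi-centralisers}\label{sec:qc}

The statements for Hecke pairs in \cite{CRW} are phrased in terms of two further notions. The \textbf{quasi-centraliser} $\QC_H(K)$, or $\QC_H([K])$, is the group of elements of $H$ that centralise some finite index subgroup of $K\cap U$. The pair $(G,U)$ is \textbf{locally C-stable} if
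\begin{equation}\label{eq:cstable}
[\QC_G(K)\cap\QC_G(\CC_G(K))]=0 \qquad\text{for every locally normal } K\le G.
\end{equation}
By Lemma~\ref{lem:split}, the complementation in Theorem~\ref{thm:ld} is $\beta\mapsto[\QC_H(\beta)]$. This completes the proof of \cite[Theorem~4.5]{CRW}. The corresponding formula for the centraliser lattice comes from the next proposition, which is the substantial part of \cite[Theorem~3.19]{CRW}. It too follows from Lemma~\ref{lem:key}.

\begin{prop}\label{prop:qc}
Let $(G,U)$ be a Hecke pair such that $\QZ(G)=1$ and $U$ is semisimple and residually finite. Then every locally normal $H\le G$ satisfies $\QZ(H)=1$ and $\QC_G(H)=\CC_G(H)$.
\end{prop}

\begin{proof}
The group $Q=\QC_G(H)$ is normalised by $\N_G(H)$, since $\N_G(H)$ commensurates $H\cap U$. In particular $Q$ is locally normal. Put $V=\N_U(H)$ and $K=H\cap U\unlhd V$.

Let $x\in Q\cap V$. The set $\{[x,k]\mid k\in K\}$ is finite, so some normal subgroup $W$ of finite index in $V$ contains none of its non-trivial elements. For $k\in K\cap W$ we have $[x,k]\in W$, whence $[x,k]=1$. By Lemma~\ref{lem:key}, $x$ centralises $K$. It follows that $H\cap Q\cap U\le\Z(K)=1$. Lemma~\ref{lem:finite} now gives $\QZ(H)=H\cap Q=1$.

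Next, $H$ normalises $Q$ and $Q\cap V$ normalises $H$, so $[H,Q\cap V]\le H\cap Q=1$. Thus $H\le\QC_G(Q)$. Since $Q$ normalises $\QC_G(Q)$, we obtain $[H,Q]\le Q\cap\QC_G(Q)=\QZ(Q)$. This is trivial by the previous paragraph applied to $Q$. Hence $Q=\CC_G(H)$.
\end{proof}

\begin{thm}[{\cite[Theorem~5.2]{CRW}}]\label{thm:hecke}
Let $(G,U)$ be locally C-stable, with $U$ residually finite.
\begin{enumerate}[(i)]
\item Each $\alpha\in\lnorm(G,U)$ has the pseudocomplement $\alpha^\bot=[\QC_G(\alpha)]$. The conclusions of Lemma~\ref{lem:glivenko} hold for $\lcent(G,U)=\lnorm(G,U)^\bot$, and \eqref{eq:tdlc} holds if the pair is \tdlc
\item Let $\alpha\in\lnorm(G,U)$ and put $\theta(\beta)=\beta^{\bot\bot}\wedge\alpha$. Then $\theta$ is idempotent and preserves order, and
\[ \ldlat(G,U;\alpha)\subseteq\theta(\lcent(G,U))=\theta(\lnorm(G,U)). \]
The elements of $\lcent(G,U)$ that $\theta$ maps into $\ldlat(G,U;\alpha)$ form a subalgebra.
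\end{enumerate}
Here, as in \cite[\S5.1]{CRW}, $\lcent(G)$ means $\lcent(G,U)$ when $\QZ(G)\ne1$.
\end{thm}

\begin{proof}
Taking $K=1$ in \eqref{eq:cstable} shows that $\QZ(U)$ is finite. After passing to a finite index subgroup of $U$, open in the \tdlc case, we have $\QZ(U)=1$. An abelian locally normal $K\le U$ is contained in the intersection in \eqref{eq:cstable}, so it is finite, and hence trivial. Thus $U$ is semisimple. By Proposition~\ref{prop:qc} for the pair $(U,U)$, every locally normal $K\le U$ has $\QZ(K)=1$ and $\QC_G(K)\cap U=\CC_U(K)$.

(i) Apply Theorem~\ref{thm:lc}. In the \tdlc case, $\CC_U(K)=\CC_U(\overline K)$ is compact and locally normal, which gives \eqref{eq:tdlc}.

(ii) By Lemma~\ref{lem:glivenko}, $\theta$ preserves meets, and hence order. Also $\theta(\beta^{\bot\bot})=\theta(\beta)$ and $\theta^2(\beta)=\beta^{\bot\bot}\wedge\alpha^{\bot\bot}\wedge\alpha=\theta(\beta)$. By Lemma~\ref{lem:split} and Theorem~\ref{thm:lc}, the complement of $\beta$ in $\ldlat(G,U;\alpha)$ is $\beta^\bot\wedge\alpha=\theta(\beta^\bot)$. Every element of $\ldlat(G,U;\alpha)$ is such a complement, which proves the inclusion.

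Suppose that $\delta\in\lcent(G,U)$ and that $\beta=\theta(\delta)=\delta\wedge\alpha$ lies in $\ldlat(G,U;\alpha)$. A class below $\alpha$ is disjoint from $\delta$ exactly when it is disjoint from $\beta$. So $\theta(\delta^\bot)=\delta^\bot\wedge\alpha=\beta^\bot\wedge\alpha$ also lies in $\ldlat(G,U;\alpha)$. The set in question therefore contains $0$ and is closed under complements and meets.
\end{proof}

\section{Radicals, actions and topologies}\label{sec:further}

Let $G$ be a \tdlc group. The proofs in this section are abridgements of arguments in \cite[\S\S5--7]{CRW}, except that in the first one the intersection argument used there for the quasi-centre is made to serve for both radicals.

\begin{prop}[{\cite[Theorem~3]{CRW}}]
There is a least closed normal subgroup $N$ with $\QZ(G/N)=1$. There is also a least one for which, in addition, $G/N$ has no non-trivial abelian locally normal subgroup. Both are characteristic, and the second contains the first.
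\end{prop}

\begin{proof}
Let $N$ be the intersection of either family. For $M$ in the family, the map $G/N\to G/M$ is continuous, open and surjective. So it sends quasi-central elements to quasi-central elements, and abelian locally normal subgroups to abelian locally normal subgroups. These maps separate points, so $N$ belongs to the family. The last assertions follow from minimality.
\end{proof}

A faithful action of $G$ by homeomorphisms on a profinite space $\mfX$ is \textbf{weakly decomposable} if clopen sets have open stabilisers and each clopen set other than $\emptyset$ and $\mfX$ is fixed pointwise by a non-trivial element.

\begin{prop}[{See \cite[Theorems~2 and~5]{CRW}}]
Suppose that $G\ne1$ and $\QZ(G)=1$.
\begin{enumerate}[(i)]
\item If $G$ satisfies the hypothesis of Theorem~\ref{main}(ii) and acts faithfully on $\lcent(G)$, then its action on the Stone space of $\lcent(G)$ is weakly decomposable.
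\item If $G$ has a faithful weakly decomposable action on $\mfX$, then its abelian locally normal subgroups are trivial, and $\mfX$ is a continuous equivariant image of that Stone space.
\item If, in the situation of (ii), $G$ is second-countable, then every Hausdorff Baire group topology on $G$ refines the given one. In particular, abstract automorphisms of $G$ are homeomorphisms.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $K$ be a compact locally normal representative of $\alpha\in\lcent(G)$. The open group $\N_G(K)$ fixes $\alpha$, and $\CC_G(K)$ fixes every $\beta\le\alpha$. If $\alpha\ne\infty$, then $\alpha^\bot\ne0$, so $\CC_G(K)\ne1$.

(ii) For a clopen set $a$, let $R_a$ be the locally normal group of elements fixing $\mfX\smallsetminus a$ pointwise. Let $V$ be any open subgroup. If $a\neq\emptyset$, then $R_a\cap V\ne1$ by Lemma~\ref{lem:finite}. If $g\in G$ moves a point of $a$, there is a non-empty clopen $b\subseteq a$ with $gb\cap b=\emptyset$, and $g$ commutes with no non-trivial element of $R_b$. Hence
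\begin{equation}\label{eq:rist}
\CC_G(R_a\cap V)=R_{\mfX\smallsetminus a}.
\end{equation}
Suppose that $A$ is an abelian locally normal subgroup, which we may take closed, and that $1\ne g\in A$. Put $V=\N_G(A)$ and choose a non-empty clopen $a$ with $ga\cap a=\emptyset$. Each $r\in R_a\cap V$ agrees on $a$ with $[r,g]\in A$. So $R_a\cap V$ is abelian, and hence trivial by \eqref{eq:rist}, a contradiction. By \eqref{eq:rist} and Theorem~\ref{thm:lc}, the equivariant map $a\mapsto[R_a]$ is now a Boolean homomorphism into $\lcent(G)$ with trivial kernel. Stone duality gives the required surjection.

(iii) Let $\tau$ be such a topology. A $\tau$-closed subgroup of countable index is $\tau$-open. By \eqref{eq:rist}, $R_a$ is $\tau$-closed, and hence so is its normaliser, which is the stabiliser of $a$. These stabilisers are therefore $\tau$-open. They generate a Hausdorff group topology coarser than both $\tau$ and the given one. Each compact open subgroup of $G$ remains compact, and so closed, in this coarser topology. It is therefore $\tau$-closed, and hence $\tau$-open. For the last assertion, transport the given topology by an automorphism and by its inverse.
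\end{proof}

\begin{thebibliography}{99}

\bibitem{Baer} R.~Baer, \emph{Finiteness properties of groups}, Duke Math. J. \textbf{15} (1948), 1021--1032.

\bibitem{BEW} Y.~Barnea, M.~Ershov and T.~Weigel, \emph{Abstract commensurators of profinite groups}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5381--5417.

\bibitem{BM} M.~Burger and S.~Mozes, \emph{Groups acting on trees: from local to global structure}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{92} (2000), 113--150.

\bibitem{CRW0} P.-E.~Caprace, C.~D.~Reid and G.~A.~Willis, \emph{Locally normal subgroups of simple locally compact groups}, arXiv:1303.6755.

\bibitem{CRW} P.-E.~Caprace, C.~D.~Reid and G.~A.~Willis, \emph{Locally normal subgroups of totally disconnected groups. Part I: General theory}, Forum Math. Sigma \textbf{5} (2017), e11; arXiv:1304.5144. Numbering refers to the version dated 22 April 2015.

\bibitem{CRW2} P.-E.~Caprace, C.~D.~Reid and G.~A.~Willis, \emph{Locally normal subgroups of totally disconnected groups. Part II: Compactly generated simple groups}, Forum Math. Sigma \textbf{5} (2017), e12.

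\bibitem{Fri} O.~Frink, \emph{Pseudo-complements in semi-lattices}, Duke Math. J. \textbf{29} (1962), 505--514.

\bibitem{Gar} A.~Garrido, \emph{On the congruence subgroup problem for branch groups}, arXiv:1405.3237.

\bibitem{Gli} V.~Glivenko, \emph{Sur quelques points de la logique de M.~Brouwer}, Bull. Acad. Sci. Belg. \textbf{15} (1929), 183--188.

\bibitem{Hardy} P.~D.~Hardy, \emph{Aspects of abstract and profinite group theory}, Ph.D. thesis, University of Birmingham, 2002.

\bibitem{HS} D.~Hume and T.~Stulemeijer, \emph{The centraliser lattice}, Chapter~18 of \emph{New Directions in Locally Compact Groups}, Cambridge University Press, 2018.

\bibitem{Wil71} J.~S.~Wilson, \emph{Groups with every proper quotient finite}, Proc. Cambridge Philos. Soc. \textbf{69} (1971), 373--391.

\bibitem{Wil00} J.~S.~Wilson, \emph{On just infinite abstract and profinite groups}, in \emph{New Horizons in pro-$p$ Groups}, Progr. Math. \textbf{184}, Birkh\"auser, 2000.

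\bibitem{Wil18} J.~S.~Wilson, \emph{The structure lattice of a totally disconnected locally compact group}, Chapter~17 of \emph{New Directions in Locally Compact Groups}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
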